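\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,fullpage,amsthm}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{Sharp phase transition and critical curve asymptotics for coalescence with evaporation and deposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider coalescing massive particles on $\Z^d$, with monomers deposited at rate $q$ and evaporating at rate $p$. Connaughton, Rajesh, Tribe and Zaboronski showed that the stationary mean mass is finite below a curve $q_c(p)$ and infinite above it. We prove that the transition is sharp in every dimension. Below the curve the mass has an exponential moment. Above it there is a positive flux of mass, and the tail has the same order as in the model without evaporation. On the curve the flux vanishes, the second moment is infinite, and the mean is finite if and only if $d\ge2$. We also prove the three asymptotics for $q_c$ conjectured by these authors, find the small $p$ asymptotics in $d=2$, and show that $q_c$ converges to the mean field curve as $d\to\infty$.
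\end{abstract}

\section{Introduction}
Section \ref{s1.1} contains the model, the results and the idea behind the proofs. Earlier work is discussed in section \ref{s1.2}.

\subsection{Summary of main results}\label{s1.1}
\textbf{The model.} Each site $x\in\Z^d$ carries a mass $M_t(x)\in\{0,1,2,\dots\}$. At rate one the whole mass at a site moves to a uniformly chosen neighbour and is added to the mass there. Each mass also increases by one at rate $q>0$ (deposition) and, if positive, decreases by one at rate $p>0$ (evaporation). We start from the empty lattice and write $m_k(t)=E[M_t(0)^k]$.

Connaughton, Rajesh, Tribe and Zaboronski \cite{CRTZ} proved that $M_t$ increases in law to the unique stationary state $M_\infty$, and that the critical value $q_c(p)=\inf\{q:E[M_\infty(0)]=\infty\}$ satisfies
\begin{equation}\label{old}
p+2-2\sqrt{p+1}\le q_c(p)<p .
\end{equation}
The growth rate $m_1'(t)=q-pP[M_t(0)>0]$ decreases to the \emph{flux}
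\[
J=q-pP[M_\infty(0)>0]\ge0 .
\]
Their theorem allows an interval of $q$ with finite mean but heavy tails, and another with infinite mean but zero flux. It also leaves out the case $q=q_c$. Our first result settles these three points. Put $\psi(m)=m^{-1/3}$ if $d=1$, $\psi(m)=(m^{-1}\log m)^{1/2}$ if $d=2$, and $\psi(m)=m^{-1/2}$ if $d\ge3$.

\begin{Theorem}\label{t1}
Let $d\ge1$ and $p>0$.
\begin{enumerate}
\item[(i)] If $q<q_c(p)$, then $E[e^{\lambda M_\infty(0)}]<\infty$ for some $\lambda>0$, and $m_1(t)$ converges exponentially fast.
\item[(ii)] If $q=q_c(p)$, then $J=0$ and $E[M_\infty(0)^2]=\infty$. The mean $E[M_\infty(0)]$ is infinite for $d=1$ and finite for $d\ge2$.
\item[(iii)] If $q>q_c(p)$, then $J>0$ and $P[M_\infty(0)>m]\asymp\psi(m)$ as $m\to\infty$. There is a coupling with the stationary state $M^0_\infty$ of the model with no evaporation and deposition rate $J$ such that
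\[
P\big[|M_\infty(0)-M^0_\infty(0)|>\delta m\big]=o(\psi(m))\quad\mbox{for every }\delta>0 .
\]
\item[(iv)] Both $q_c(p)/p$ and $p-q_c(p)$ are non-decreasing. In particular $q_c$ is strictly increasing and $1$-Lipschitz.
\end{enumerate}
\end{Theorem}

Thus the threshold $\hat q_c$ for positive flux equals $q_c$, which was left open in \cite{CRTZ}. Part (iii) proves a one-site form of the conjecture in \cite{CRZ,CRTZ} that evaporation only renormalises the deposition rate in the growing phase.

Two continuum models are introduced in \cite{CRTZ}. In the first, the masses on $\Z^d$ evolve between jumps as reflected Brownian motions with variance $2$ and drift $-\beta$. In the second, massive Brownian particles on $\R$ coalesce, with evaporation rate $1$ and deposition rate $\alpha$. Let $\beta_c(d)$ and $\alpha_c$ be the values that separate bounded from unbounded mean mass in these models. Let $p_d$ be the escape probability of simple random walk.

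\begin{Theorem}\label{t2}
The constants $\beta_c(d)$ and $\alpha_c$ lie in $(0,\infty)$, and
\begin{align}
p-q_c(p)&\sim\beta_c(d)\,p^{1/2}&&\mbox{as }p\to\infty,\ d\ge1,\label{a1}\\
q_c(p)&\sim\alpha_c\,p^{3/2}&&\mbox{as }p\to0,\ d=1,\label{a2}\\
q_c(p)&\sim(4\pi)^{-1}p^2\log(1/p)&&\mbox{as }p\to0,\ d=2,\label{a3}\\
q_c(p)&\sim(4p_d)^{-1}p^2&&\mbox{as }p\to0,\ d\ge3,\label{a4}\\
q_c(p)&\to p+2-2\sqrt{p+1}&&\mbox{as }d\to\infty,\ p\mbox{ fixed}.\label{a5}
\end{align}
\end{Theorem}

Statements (\ref{a1}), (\ref{a2}) and (\ref{a4}) form the Conjecture in \cite[section 1.1]{CRTZ}, and (\ref{a5}) is conjectured in section 1.2 of that paper. Theorem 2 of \cite{CRTZ} gives (\ref{a1}) and (\ref{a2}) up to constant factors. We do not determine the critical exponents, and we do not treat the compound Poisson limit proposed in \cite[section 3.3]{CRTZ}.

The proofs follow one tagged path and record the net mass $I_t$ that it collects by time $t$. If $E[I_t]>0$ for some $t$, then a monomer on the path can survive for ever and the flux is positive. The main work is the converse: a negative drift forces exponential tails. The difficulty is that the path sees a depleted environment, so its drift does not directly control the mass at a fixed site. We obtain this control by treating the path as a trap moving through an independent copy of the system. The result is a finite time test for each phase (Proposition \ref{main}). Its constants depend only on $d$, so it also passes to the continuum limits.

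\subsection{Background for the model}\label{s1.2}
The transition was found by Majumdar, Krishnamurthy and Barma \cite{MKB}, using simulations and a mean field analysis. Rajesh \cite{Raj} predicted that at criticality $P[M_\infty(0)=m]$ decays like $m^{-11/6}$ in $d=1$ and like $m^{-5/2}$ in $d\ge2$, up to logarithms in $d=2$. Theorem \ref{t1}(ii) agrees with these exponents. The flux and the growing phase were studied in \cite{CRZ}. We know of no rigorous work on this transition after \cite{CRTZ}.

The model can be viewed as a parking process on the tree of coalescing random walks. Parking on critical Galton--Watson trees is well understood \cite{GP,CH,Con}. The idea of comparing the transition with the drift of a walk along a spine comes from that literature. There the subtrees hanging from the spine are independent, while here they compete for the same space. Bou-Rabee and Panagiotis \cite{BP} recently proved sharpness for parking on $\Z^d$ with independently moving cars, a different model with an explicit critical density.

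Negative correlation was the key tool of \cite{CRTZ}, following van den Berg and Kesten \cite{BK}. We need a version for labelled monomers, which we prove by a covariance argument of the kind used in \cite{DR}. Section \ref{s3.3} makes rigorous part of the heuristic in \cite[section 3.3]{CRTZ}, and uses its variance estimate, which goes back to \cite{BK}.

\section{The phase diagram}
We collect the tools in section \ref{s2.1}, prove the finite time test in section \ref{s2.2}, and deduce Theorem \ref{t1} in section \ref{s2.3}. In sections \ref{s2.1}, \ref{s2.2} and the appendix, constants $c,C$ depend only on $d$. We write $e$ for a neighbour of the origin, $x^\pm=\max(\pm x,0)$, and $E[U;\Omega]$ for the expectation of $U$ on the event $\Omega$.

\subsection{Tools}\label{s2.1}
\textbf{Paths and trees.} We use the graphical construction on $\Z^d\times\R$. Each site carries independent Poisson processes of arrows to each neighbour (rate $1/2d$), deposition marks (rate $q$) and evaporation marks (rate $p$). Following the arrows gives a forward \emph{path} from each space-time point. The \emph{tree} of a point consists of the earlier points whose paths pass through it. Induction over the segments of the tree shows that
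\begin{equation}\label{max}
M_t(x)=\max_S\big(\#\{\mbox{deposition marks in }S\}-\#\{\mbox{evaporation marks in }S\}\big).
\end{equation}
Here $S$ ranges over the connected subsets of the tree of $(x,t)$ that contain $(x,t)$ and lie after time $0$. An extra monomer raises the mass by at most one along its own path, and changes nothing elsewhere.

The set $\xi_s$ of sites in a tree at depth $s$ is a voter model started from one site. Its size is a mean one martingale, makes jumps $\pm1$ at rate at most $2|\xi_s|$, and is dominated by a Yule process. So at bounded depth the numbers of segments and of marks in a tree have exponential moments of small order.

Let $\gamma(t)$ be the probability that two independent walks from $0$ and $e$ have not met by time $t$, and put $r(t)=2\int_0^t\gamma$. It is classical (see \cite{LL}) that $\gamma(t)\asymp(1+t)^{-1/2}$ for $d=1$, $\gamma(t)\sim\pi/\log t$ for $d=2$, and $\gamma(t)\downarrow p_d$ for $d\ge3$. Hence
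\begin{equation}\label{rw}
r(t)\asymp t\gamma(t),\qquad r(s)\le C(s/t)^{1/2}r(t)\quad\mbox{for }s\le t .
\end{equation}
Bramson and Griffeath \cite{BG} proved that $P[\xi_t\ne\emptyset]\le C/r(t)$.

Let $X$ be the path from $(0,0)$. Let $\Gamma_t$ be the set of $y\ne0$ such that the path from $(y,0)$ has joined $X$ by time $t$. We check in appendix \ref{s4.1} that
\begin{equation}\label{gam}
E|\Gamma_t|=r(t),\qquad E\big[|\Gamma_t|(|\Gamma_t|-1)\big]\le3r(t)+6r(t)^2 .
\end{equation}
By translation invariance, the tree of $(X_t,t)$ is distributed, up to a shift, as the tree of $(0,t)$ biased by $|\xi_t|$. In particular $E|\xi_t|^2=1+r(t)$.

\medskip\noindent
\textbf{Labels.} Label each monomer by its time of deposition, and let each evaporation remove the \emph{youngest} monomer at the site. Write $\M_t(x)$ for the set of monomers at $x$. The dynamics preserve inclusion of these sets. The monomers born after time $s$ evolve exactly as if the lattice had been emptied at time $s$.

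\begin{Lemma}\label{na}
Start from the empty lattice or from a single monomer. Let $F_1,\dots,F_k\ge0$ be functions of the sets $\M_t(x)$ that are increasing for inclusion and depend on disjoint finite sets of sites. Then $E[F_1\cdots F_k]\le E[F_1]\cdots E[F_k]$.
\end{Lemma}

\noindent
\textbf{The tagged path.} Let $A_t$ be the total mass brought to $X$ by coalescence during $[0,t]$. Let $B_t$ be the number of deposition marks minus the number of evaporation marks on $X$ during $[0,t]$. Anything that meets $X$ stays on it, so $A$ does not depend on these marks. Hence $B$ is a difference of Poisson processes that is independent of $A$. Define
\[
I_t=A_t+B_t,\qquad g(t)=E[I_t]=E[A_t]-(p-q)t,\qquad \zeta=\inf\{t:I_t=-1\}.
\]
Then $I_t$ is the maximum in (\ref{max}) for the point $(X_t,t)$, restricted to sets $S$ that contain all of $X$ up to time $t$. The mass on $X$ is the reflection of $I$ at zero, so
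\begin{equation}\label{hat}
\hat m(t):=E[M_t(X_t)]=E\Big[\sup_{s\le t}(I_t-I_s)\Big]=E\big[M_t(0)\,|\xi_t|\big].
\end{equation}
An extra monomer placed at $(0,0)$ survives until time $\zeta$, and before that time it is accompanied by $I_t$ younger monomers. Now sum over the monomers in $\M_t(0)$ in order of age. The Mecke formula for the deposition marks and translation invariance give, for non-decreasing $\Phi$ with $\Phi(0)=0$,
\begin{equation}\label{palm}
E[\Phi(M_t(0))]=q\int_0^tE\big[\Phi(I_s+1)-\Phi(I_s);\zeta>s\big]\,ds .
\end{equation}
In particular $m_1'(t)=qP[\zeta>t]$ and $J=qP[\zeta=\infty]$.

If the lattice is emptied at time $t$, the later input to $X$ becomes a copy $A'$ of $A$ that is independent of the past. Moreover
\begin{equation}\label{super}
u\mapsto A_{t+u}-A_t-A'_u\quad\mbox{is non-negative and non-decreasing.}
\end{equation}
Hence $g$ is convex, with $g(0)=0$.

Write $A^t_T$, $I^t_T$, $\Gamma^t_T$ for the same quantities for the path from $(0,t)$, run for time $T$. The process still starts at time $0$, and the mass $M_t(0)$ is not counted. Emptying the lattice at time $t$ shows that $I^t_T$ dominates a copy of $I_T$. A monomer at $(y,t)$ adds at most one to $I^t_T$, and only if $y\in\Gamma^t_T$. Discarding the monomers born before time $t-K$ therefore gives
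\begin{equation}\label{age}
E[I^t_T]\le E[I^K_T]+r(T)\big(m_1(t)-m_1(K)\big)\qquad\mbox{for }0\le K\le t .
\end{equation}

\begin{Lemma}\label{step}
For non-decreasing $F,H\ge0$,
\[
E\big[F(I_t)H(I_{t+T}-I_t);\zeta>t\big]\le E[F(I_t);\zeta>t]\;E[H(I^t_T)] .
\]
The same holds with $A_{t+T}-A_t$ and $A^t_T$ as the arguments of $H$.
\end{Lemma}
\begin{proof}
Place an extra monomer at $(0,0)$ and condition on the construction after time $t$. For each $x$, the variable equal to $F(I_t)$ on $\{X_t=x,\zeta>t\}$ and to zero elsewhere is an increasing function of $\M_t(x)$. The gain of the path from $(x,t)$ is an increasing function of the numbers of ordinary monomers at the other sites. Apply Lemma \ref{na} and sum over $x$.
\end{proof}

The next lemma links the tagged path to the mass at a fixed site.

\begin{Lemma}\label{trap}
For all $t,T\ge0$,
\begin{enumerate}
\item[(i)] $E[A_t]\ge t\gamma(t)m_1(t)$;
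\item[(ii)] $\hat m(t)\ge c\,t^2\gamma(t)m_1'(t)$;
\item[(iii)] $g(t+T)-g(t)\le E[I^t_T]\le g(t+T)-g(t)+\hat m(t)$.
\end{enumerate}
\end{Lemma}

For $q<p$ we define a unit of drift, a unit of time and a normalised drift by
\[
\kappa=p-q,\qquad t_0=p/\kappa^2,\qquad \ep(t)=-g(t)/(\kappa t).
\]
The function $\ep$ is continuous, non-increasing and at most $1$.

\begin{Lemma}\label{mom}
If $q<p$, $t\ge t_0$ and $g(t)\le0$, then
\[
m_1(t)\le\kappa/\gamma(t),\qquad \Var I_t\le C\kappa^2t^2,\qquad qE[(I_t+1)^2;\zeta>t]\le C\kappa^2t\,m_1(t).
\]
\end{Lemma}

Lemma \ref{na} is proved in section \ref{s2.4}, and Lemmas \ref{trap} and \ref{mom} in the appendix.

\subsection{Phase transition via the tagged path}\label{s2.2}
\begin{Proposition}\label{main}
\begin{enumerate}
\item[(i)] If $g(t_1)>0$ for some $t_1$, then $J>0$.
\item[(ii)] There is $C_*=C_*(d)$ with the following property. Suppose that $q<p$ and that, for some $t_*$,
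\begin{equation}\label{test}
\ep(t_*)>0\qquad\mbox{and}\qquad\log(t_*/t_0)>C_*\log^3\big(2/\ep(t_*)\big).
\end{equation}
Then the conclusions of Theorem \ref{t1}(i) hold, and $m_1(\infty)\le C\kappa/\gamma(t_*)$.
\end{enumerate}
\end{Proposition}

\noindent
\textbf{Proof of (i).} By (\ref{super}), the sequence $I_{jt_1}$ dominates a random walk whose steps have mean $g(t_1)$. Between these times $I$ can fall only through $B$. By the inequalities of Kolmogorov and Chebyshev, there is an integer $L$ with $P[\inf_sI_s\ge-L]\ge1/2$. Measured in any unit of mass, $L$ can be bounded in terms of a lower bound on $g(t_1)$ and upper bounds on $E[I_{t_1}^2]$ and $E[\sup_{s\le t_1}B_s^2]$. Using (\ref{super}) again, $P[\zeta=\infty]\ge\frac12P[I_s\ge L,\zeta>s]$ for every $s$. Average over $s\in[0,t_1]$ and apply (\ref{palm}) to get
\begin{equation}\label{flux}
J\ge(2t_1)^{-1}E\big[(M_{t_1}(0)-L)^+\big]>0 .
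\end{equation}

\medskip\noindent
\textbf{Proof of (ii).} The first step is a sufficient condition for exponential moments. The other two steps find a time scale on which it holds.

\medskip\noindent
\textbf{Step 1: A Lyapunov condition.} \emph{Suppose that $0\le K\le T$ and $b,\theta,W>0$ satisfy}
\begin{align}
E[I^K_T\vee(-b)]+r(T)W&<-\theta,\label{C1}\\
m_1(T)-m_1(K)+(qT/\theta)\,E[I_T+b;\zeta>T]&<W.\label{C2}
\end{align}
\emph{Then the conclusions of Theorem \ref{t1}(i) hold, and $m_1(\infty)\le m_1(K)+W$.}

For small $\lambda>0$ put
\[
H(y)=e^{\lambda(y\vee(-b))},\qquad\Pi(s)=E[e^{\lambda I_s};\zeta>s],\qquad\Omega(t)=q\int_K^t\Pi(s)\,ds .
\]
By (\ref{palm}), $w_t:=E[e^{\lambda M_t(0)}]-E[e^{\lambda M_K(0)}]=(e^\lambda-1)\Omega(t)$. We claim that for $t\ge K$,
\begin{equation}\label{expand}
E[H(I^t_u)]\le E\big[H(I^K_u)\,(1+w_t)^{|\Gamma^K_u|}\big].
\end{equation}
Condition on the construction after time $t$. Then $\Gamma=\Gamma^t_u$ is a fixed finite set, and $I^t_u=G(M_t)$ for a fixed increasing function $G$. Write $M_t=N+N'$, where $N$ counts the monomers born after $t-K$. Let $N^S$ be $N$ with the sites of $S$ emptied. Since each monomer adds at most one to $G$,
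\begin{align*}
H(G(M_t))&\le H(G(N))\sum_{S\subseteq\Gamma}\prod_{y\in S}\big(e^{\lambda N'(y)}-1\big)\\
&\le\sum_{S\subseteq\Gamma}H(G(N^S))\prod_{y\in S}e^{\lambda N(y)}\big(e^{\lambda N'(y)}-1\big).
\end{align*}
In each term the factors are increasing functions of the labelled sets at disjoint sites, and each factor indexed by $y$ has mean $w_t$. Lemma \ref{na} now gives (\ref{expand}), because $N^S\le N$ and $N$ has the law of $M_K$.

The variables $\sup_{u\le T}(I^K_u)^+$ and $|\Gamma^K_T|$ have exponential moments. Expand (\ref{expand}) to first order in $\lambda$ and use (\ref{C1}). For small $\lambda$, uniformly over $t\ge K$ with $\Omega(t)\le W$, we find
\begin{equation}\label{drift}
E[H(I^t_T)]\le1-\lambda\theta,\qquad\sup_{u\le T}E[e^{\lambda I^t_u}]\le1+O(\lambda).
\end{equation}
Let $V_n=E[e^{\lambda(I_{nT}+b)}-1;\zeta>nT]$. We show by induction that $\Omega(nT)\le W$. For $n=1$ this follows from (\ref{C2}), since $\Omega(T)\to m_1(T)-m_1(K)$ as $\lambda\to0$. Assume it for $n$. The variable $e^{\lambda(I_{nT}+b)}H(I_{(n+1)T}-I_{nT})-1$ is non-negative on $\{\zeta>nT\}$, and it dominates $e^{\lambda(I_{(n+1)T}+b)}-1$. So Lemma \ref{step} and (\ref{drift}) give
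\begin{equation}\label{lyap}
V_{n+1}\le V_n-\lambda\theta e^{\lambda b}\,\Pi(nT),\qquad\Pi(nT+u)\le(1+O(\lambda))\,\Pi(nT)\quad(u\le T).
\end{equation}
Summing these bounds over the steps so far,
\[
\Omega((n+1)T)\le\Omega(T)+(1+O(\lambda))\,qT\,V_1/(\lambda\theta).
\]
The right side does not depend on $n$, and as $\lambda\to0$ it tends to the left side of (\ref{C2}). This closes the induction for small $\lambda$. Hence $\Omega(\infty)\le W$, which gives the exponential moment and the bound on $m_1(\infty)$. Finally $V_n\le e^{\lambda b}\Pi(nT)$, so (\ref{lyap}) gives $V_{n+1}\le(1-\lambda\theta)V_n$. Thus $m_1'(t)=qP[\zeta>t]$ decays exponentially.

\medskip\noindent
\textbf{Step 2: Block estimates.} \emph{If $n\ge1$ is an integer, $T\ge nt_0$ and $g(T)\le0$, then}
\begin{align}
E\big[(I_T+\kappa T\ep(T/n))^-\big]&\le C\kappa Tn^{-1/2},\label{low}\\
T\gamma(T)m_1'(T)&\le C\kappa\big(\ep(T/n)-\ep(T)+n^{-1/2}\big).\label{key}
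\end{align}
\emph{Moreover, for $K\ge t_0$ and all $T$,}
\begin{equation}\label{restart}
E[I^K_T]\le g(K+T)+4\kappa K .
\end{equation}

Put $h=T/n$. Emptying the lattice at each multiple of $h$ replaces $I$ by a process $\bar I$ with independent blocks, each distributed as $(I_s)_{s\le h}$. The difference $I-\bar I$ is non-decreasing. We have $E[\bar I_T]=-\kappa T\ep(h)$, and $\Var\bar I_T\le C\kappa^2T^2/n$ by Lemma \ref{mom}. This proves (\ref{low}). For $jh\le s\le(j+1)h$,
\[
I_T-I_s\le(I_T-\bar I_T)+(\bar I_T-\bar I_{jh})+(B_{jh}-B_s).
\]
The first term has mean $\kappa T(\ep(h)-\ep(T))$. The blocks have non-positive mean, so by Doob's inequality the maximum of the second term has mean at most $C\kappa Tn^{-1/2}$. The supremum of the third term has mean at most $\kappa h+4\sqrt{2pT}\le C\kappa Tn^{-1/2}$. Now (\ref{hat}) and Lemma \ref{trap}(ii) give (\ref{key}). For (\ref{restart}), use Lemma \ref{trap}(iii) and
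\[
\hat m(K)-g(K)=E\Big[\sup_{s\le K}(-I_s)\Big]\le E\Big[\sup_{s\le K}(-B_s)\Big]\le\kappa K+2\sqrt{2pK}\le4\kappa K .
\]

\medskip\noindent
\textbf{Step 3: Choice of scale.} The interval $[t_0,t_*]$ is covered by $O(\log(2/\ep(t_*)))$ intervals of the form $\{t:\eta\le\ep(t)\le2\eta\}$, where $\eta=2^{-k}$, $k\ge1$ and $\eta\ge\ep(t_*)/2$. So by (\ref{test}) there are $\eta\le1/2$ and $[a,a']\subseteq[t_0,t_*]$ with
\[
\eta\le\ep\le2\eta\ \mbox{ on }[a,a'],\qquad\log(a'/a)\ge cC_*\log^2(1/\eta).
\]
Let $D$ be a large constant, to be fixed below in terms of $d$. The constants $C$ in this step do not depend on $D$. Let $n$ be the least power of two with $n\ge(D/\eta)^4$, and put $\nu=\eta/(D\log n)$. Then $n^{-1/2}\le\eta^2/D^2\le\nu$.

If $C_*$ is large in terms of $D$, then $[a,a'/2]$ contains more than $\eta/\nu=D\log n$ disjoint intervals of the form $[T/n^3,T]$. On one of them $\ep$ falls by at most $\nu$. Fix this $T$ and put $K=T/n^2$. By (\ref{key}), for $s\in[K,T]$,
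\begin{equation}\label{small}
s\gamma(s)m_1'(s)\le C\kappa\nu,\qquad\mbox{and hence}\qquad\gamma(s)\big(m_1(s)-m_1(K)\big)\le C\kappa\eta/D .
\end{equation}
For $s\in[T/n,T]$, the bounds (\ref{age}), (\ref{restart}) and (\ref{small}) give $E[I^s_s]\le C\eta\kappa s$. By (\ref{low}), $E[(I^s_s)^-]\le E[I_s^-]\le C\eta\kappa s$. Therefore $E[(I^s_s)^+]\le C\eta\kappa s$.

Split $I_T+1$ into $I_{T/n}+1$ and the increments $I_{2s}-I_s$ for $s=T/n,2T/n,\dots,T/2$. Apply the Cauchy--Schwarz inequality to the first part and Lemma \ref{step} to the increments. Using Lemma \ref{mom}, the bound $m_1'(T)\le m_1(T)/T$, and (\ref{small}), we get
\begin{align*}
qE[I_T+1;\zeta>T]&\le\big(qE[(I_{T/n}+1)^2;\zeta>T/n]\big)^{1/2}m_1'(T)^{1/2}+\sum_sm_1'(s)E[(I^s_s)^+]\\
&\le\frac{C\kappa^2}{n^{1/2}\gamma(T)}+\frac{C\eta\kappa^2\nu\log n}{\gamma(T)}\le\frac{C\eta^2\kappa^2}{D\gamma(T)} .
\end{align*}
Now choose
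\[
b=2\eta\kappa T,\qquad\theta=\tfrac12\eta\kappa T,\qquad W=\frac{\eta\kappa T}{4r(T)}\asymp\frac{\eta\kappa}{\gamma(T)} .
\]
By (\ref{restart}) and (\ref{low}),
\[
E[I^K_T\vee(-b)]\le E[I^K_T]+E[(I_T+b)^-]\le-(1-C/D)\,\eta\kappa T .
\]
By (\ref{small}) and the bound on $qE[I_T+1;\zeta>T]$, the left side of (\ref{C2}) is at most $C\eta\kappa/(D\gamma(T))$. So (\ref{C1}) and (\ref{C2}) both hold once $D$ is large. Step 1 applies, and $m_1(K)+W\le C\kappa/\gamma(t_*)$ by Lemma \ref{mom}. \qed

\subsection{The three phases}\label{s2.3}
We now prove Theorem \ref{t1}. Constants may depend on $p$ and $q$.

\medskip\noindent
\textbf{The exponential phase and the critical curve.} For fixed $t$, the mean $E[A_t]$ is positive, and it is continuous and non-decreasing in $q$. Let $q_*\le p$ be the supremum of those $q$ for which $g(t)\le0$ for all $t$. For $q>q_*$, Proposition \ref{main}(i) gives $J>0$. For $q<q_*$ we have $g(t)\le-(q_*-q)t$ for all $t$, so (\ref{test}) holds for large $t_*$. Hence $q_*=q_c$ and part (i) is proved. We have also shown that
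\begin{equation}\label{char}
q>q_c(p)\quad\Longleftrightarrow\quad g(t)>0\mbox{ for some }t .
\end{equation}

For part (iv), fix a set $S$ that attains the maximum defining $I_t$. Adding independent marks of both kinds at rate $h$ does not change the conditional mean of its value. Keeping each mark independently with probability $\lambda\le1$ multiplies its value by $\lambda$ on average. Thus $g_{p+h,q+h}\ge g_{p,q}$ and $g_{\lambda p,\lambda q}\ge\lambda g_{p,q}$. By (\ref{char}), $q_c(p+h)\le q_c(p)+h$ and $q_c(\lambda p)\le\lambda q_c(p)$.

\medskip\noindent
\textbf{The critical point.} Let $q=q_c$. Then $g\le0$, so $m_1(t)\le\kappa/\gamma(t)=o(t)$ and $J=0$. Condition (\ref{test}) must fail for every $t_*$, since otherwise it would also hold for slightly larger $q$. Therefore
\[
0\le\ep(t)\le2\exp\big(-c\log^{1/3}(t/t_0)\big)\qquad\mbox{for }t>t_0 .
\]
Taking $n=\lfloor T^{1/2}\rfloor$ in (\ref{key}) gives $T\gamma(T)m_1'(T)\le C\exp(-c\log^{1/3}T)$ for large $T$. If $d\ge2$ then $1/\gamma(T)\le C\log T$, so $m_1'$ is integrable and the mean is finite.

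For the remaining claims in (ii), suppose that $m_1(\infty)<\infty$ and put $\rho(K)=m_1(\infty)-m_1(K)$. By Lemma \ref{trap}(iii) and (\ref{age}), $g(t+T)-g(t)\le E[I^K_T]+r(T)\rho(K)$ for all $t\ge K$. Since $g(t)/t\to0$, the right side is non-negative. The choices $K=0$ and $K=T$ give
\begin{equation}\label{glow}
g(T)\ge-r(T)m_1(\infty),\qquad g(2T)-g(T)\ge-\hat m(T)-r(T)\rho(T).
\end{equation}
Also, Jensen's inequality and the independence of $A$ and $B$ give
\[
\hat m(T)\ge E[I_T^+]\ge E\big[(B_T-E[B_T]+g(T))^+\big].
\]
So by the central limit theorem, for large $T$,
\begin{equation}\label{clt}
g(T)\ge-CT^{1/2}\quad\Longrightarrow\quad\hat m(T)\ge cT^{1/2}.
\end{equation}

Suppose that $m_2(\infty)<\infty$. By (\ref{hat}), for every $L$,
\[
\hat m(T)\le L+E[M_\infty(0)^2;M_\infty(0)>L]^{1/2}(1+r(T))^{1/2}.
\]
Hence $\hat m(T)=o(r(T)^{1/2})=o(T^{1/2})$. Lemma \ref{trap}(ii) then gives $m_1'(T)\le CT^{-1}r(T)^{-1/2}$, and so $\rho(T)\le Cr(T)^{-1/2}$ by (\ref{rw}). Summing the second bound in (\ref{glow}) gives $g(T)\ge-CT^{1/2}$ along powers of two. This contradicts (\ref{clt}).

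Now suppose that $d=1$ and $m_1(\infty)<\infty$. The first bound in (\ref{glow}) and (\ref{clt}) give $\hat m(T)\ge cT^{1/2}$. Expand the last expression in (\ref{hat}) over monomers as in (\ref{palm}), and use the martingale property of $|\xi_s|$. This gives
\[
\hat m(T)=q\int_0^TE[1+|\Gamma_s|;\zeta>s]\,ds .
\]
For $s\ge2$ and $C$ large, the expected number of $y\in\Gamma_s$ with $|y|>C(s\log s)^{1/2}$ is at most $s^{-2}$, by a Chernoff bound. Hence for large $T$,
\[
cT^{1/2}\le C+C\int_2^T(s\log s)^{1/2}m_1'(s)\,ds .
\]
Multiply by $T^{-3/2}(\log T)^{-1/2}$ and integrate over large $T$. The left side diverges, while the right side is at most $C+Cm_1(\infty)$. This contradiction completes part (ii).

\medskip\noindent
\textbf{The growing phase.} Let $q>q_c$, so that $J>0$. Let $M^{(T)}$ be the mass at $(0,0)$ when the lattice is empty at time $-T$, and let $\Lambda_T=\int_0^T|\xi_s|\,ds$ be the length of its tree. The tree is almost surely finite, and $M^{(\infty)}$ has the law of $M_\infty(0)$. We claim that
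\begin{equation}\label{lln}
E\big|M^{(T)}-J\Lambda_T\big|=o(T).
\end{equation}
Fix $K$. Let $U_j$ be the number of monomers born in $[-(j+1)K,-jK]$ that lie in $\xi_{jK}$ at time $-jK$. Then $\sum_{j<n}U_j-M^{(nK)}$ is non-negative, and its mean is at most $n(m_1(K)-JK)$. Given $\xi_{jK}$, the variable $U_j$ has mean $m_1(K)|\xi_{jK}|$, and by Lemma \ref{na} its variance is at most $m_2(K)|\xi_{jK}|$. Similarly $\Lambda_{(j+1)K}-\Lambda_{jK}$ has conditional mean $K|\xi_{jK}|$ and conditional variance at most $2K^3|\xi_{jK}|$. Since $E[|\xi_s|^{1/2}]\le P[\xi_s\ne\emptyset]^{1/2}\to0$, we obtain
\[
\limsup_{T\to\infty}T^{-1}E\big|M^{(T)}-J\Lambda_T\big|\le2\big(m_1(K)/K-J\big).
\]
Letting $K\to\infty$ proves (\ref{lln}).

Define $T_m$ by $T_mr(T_m)=m$. Then $T_m/m=1/r(T_m)\asymp\psi(m)$. Take $T=LT_m$ with $L\ge1$. By (\ref{lln}) and (\ref{rw}),
\[
P\big[|M^{(\infty)}-J\Lambda_\infty|>\delta m\big]\le P[\xi_T\ne\emptyset]+o(T)/(\delta m)\le\big(CL^{-1/2}+o(1)\big)\psi(m).
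\]
As $L$ is arbitrary, this probability is $o(\psi(m))$. The same argument applies to the model with no evaporation and deposition rate $J$, built on the same arrows. This gives the coupling.

It remains to show that $P[\Lambda_\infty>m]\asymp\psi(m)$. The upper bound is $P[\xi_{T_m}\ne\emptyset]+T_m/m$. For the lower bound, $U=\Lambda_{2T}-\Lambda_T$ has mean $T$ and second moment at most $CT^2r(T)$, and it vanishes outside an event of probability $C/r(T)$. So $E[U;U>\delta Tr(T)]\ge T/2$ for small $\delta$. The Cauchy--Schwarz inequality gives $P[U>\delta Tr(T)]\ge c/r(T)$, as required. \qed

\subsection{Proof of negative association}\label{s2.4}
Products of increasing non-negative functions are increasing, so in Lemma \ref{na} it is enough to treat two bounded functions $F$ and $G$. The inequality holds for a deterministic configuration. We show that it is preserved by a random update at one site $v$. The outcome $o$ of the update is independent of the configuration. It may do nothing, add a given monomer at $v$, remove the youngest monomer at $v$, or move the whole set at $v$ to a neighbour.

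For each outcome, $F\circ o$ and $G\circ o$ are again increasing and depend on disjoint sets of sites. Write $\bar F(o)$ and $\bar G(o)$ for their means. After the update, $E[FG]\le E[\bar F(o)\bar G(o)]$. By symmetry we may assume that $G$ does not depend on the site $v$. Let $F_0$ and $G_0$ be the means obtained by deleting all the monomers at $v$. Then $\bar F\ge F_0$ and $\bar G\ge G_0$. The inequality $\bar G(o)>G_0$ requires that $o$ moves the set at $v$ to a site on which $G$ depends, and in that case $\bar F(o)=F_0$. So $(\bar F-F_0)(\bar G-G_0)=0$, which implies $\Cov(\bar F,\bar G)\le0$. The inequality is therefore preserved.

Now cut $[0,t]$ into $n$ equal intervals. In each interval update the sites of a large box in a fixed order, applying at each site its first event in that interval, if there is one. Trees of bounded depth are finite. So on any finite set of sites the result equals $\M_t$ with probability tending to one, as $n\to\infty$ and then the box grows. \qed

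\section{Asymptotics}
For (\ref{a1}) and (\ref{a2}) we pass to the limit in Proposition \ref{main}, which needs convergence only over bounded rescaled time intervals. The other three limits are of mean field type and follow from the moment equations.

\subsection{Large $p,q$}\label{s3.1}
Let $q=p-\beta p^{1/2}$ with $\beta>0$, so that $\kappa=\beta p^{1/2}$ and $t_0=\beta^{-2}$. Fix $t$ and condition on the arrows. The relevant tree has finitely many segments. Along each segment, $p^{-1/2}$ times the signed count of marks converges to a Brownian motion with variance $2$ and drift $-\beta$. The maximum (\ref{max}) is a continuous function of these processes, bounded by twice the sum of their supremum norms. So $p^{-1/2}I_t$ and $p^{-1/2}M_t(0)$ converge in law and are bounded in $L^2$. With Brownian increments, (\ref{max}) is the Skorokhod formula for the mass in the continuous mass model. Thus $p^{-1/2}m_1(t)$ converges to the mean mass $\bar m_\beta(t)$ of that model, and $p^{-1/2}g(t)$ converges to a limit $\bar g_\beta(t)$. Put
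\[
\beta_*=\inf\{\beta>0:\bar g_\beta(t)\le0\mbox{ for all }t\}.
\]

If $\beta<\beta_*$, then $\bar g_\beta(t_1)>0$ for some $t_1$, so $q>q_c(p)$ for large $p$. In (\ref{flux}) we may take $L=O(p^{1/2})$. The limiting mass has unbounded support, so $J\ge cp^{1/2}$. Hence $\bar m_\beta(t)\ge ct$.

If $\beta>\beta_*$, choose $\beta'<\beta$ with $\bar g_{\beta'}\le0$. Since $E[A_t]$ is non-decreasing in $q$, we have $\lim_{p\to\infty}\ep(t)\ge1-\beta'/\beta$ for every $t$. So (\ref{test}) holds for one fixed $t_*$ and all large $p$. Then $q\le q_c(p)$ and $m_1(\infty)=O(p^{1/2})$, so $\bar m_\beta$ is bounded.

This proves (\ref{a1}) with $\beta_c(d)=\beta_*$. The limit is positive and finite by \cite[Theorem 2]{CRTZ}.

\subsection{Small $p,q$ in $d=1$}
Let $q=\alpha p^{3/2}$, so that $\kappa\sim p$ and $t_0\sim1/p$. Multiply space by $p^{1/2}$ and time by $p$, and fix a rescaled time $t$. The deposition marks converge to a Poisson process of intensity $\alpha$. The expected number of marks beyond distance $R$ whose paths join $X$ by time $t$ tends to zero as $R\to\infty$, uniformly in $p$.

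The finitely many other paths, together with $X$, converge to coalescing Brownian motions by Donsker's theorem. The meeting times converge as well, since the walks cannot cross without meeting and Brownian paths cross as soon as they meet. The evaporation marks on these paths converge to a rate one Poisson process. The order of these events determines $I_{t/p}$ and the event $\{\zeta>t/p\}$, so both converge jointly in law to their Brownian analogues. Also $A_{t/p}$ is at most the number of deposition marks whose paths join $X$, and by (\ref{gam}) this number is bounded in $L^2$.

It follows that $g(t/p)\to\bar A_\alpha(t)-t$, where $\bar A_\alpha(t)=\lim E[A_{t/p}]$. By (\ref{palm}), which holds equally in the Brownian model, $p^{-1/2}m_1(t/p)$ converges to the mass density $\bar m_\alpha(t)$ of that model. Likewise $p^{-1/2}E[(M_{t/p}(0)-L)^+]$ has a positive limit for each $L$. Put
\[
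\alpha_*=\sup\{\alpha:\bar A_\alpha(t)\le t\mbox{ for all }t\}.
\]

If $\alpha>\alpha_*$, then $q>q_c(p)$ for small $p$. We may take $L$ bounded in (\ref{flux}), and this gives $\bar m_\alpha(t)\ge ct$.

If $\alpha<\alpha_*$, choose $\alpha'>\alpha$ with $\bar A_{\alpha'}(t)\le t$ for all $t$. The chance that a given monomer survives until it reaches $X$ is non-decreasing in $q$. By the Mecke formula, so is $E[A_t]/q$. Hence $\lim_{p\to0}\ep(t/p)\ge1-\alpha/\alpha'$ for every $t$. So (\ref{test}) holds with $t_*=t/p$, for one fixed $t$ and all small $p$. Then $q\le q_c(p)$ and $m_1(\infty)=O(p^{1/2})$, so $\bar m_\alpha$ is bounded.

This proves (\ref{a2}) with $\alpha_c=\alpha_*$. The limit is again positive and finite by \cite[Theorem 2]{CRTZ}.

\subsection{Small $p,q$ in $d\ge2$, and large $d$}\label{s3.3}
Both (\ref{a3}) and (\ref{a4}) say that $q_c(p)\sim p^2/(4\gamma(1/p))$. Fix $\alpha>0$ and put
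\[
q=\alpha p^2/\gamma(1/p),\qquad\ell=\log(1/p),\qquad h=p^{-1}\ell^{-3/4}.
\]
As $p\to0$ we have $ph\to0$, $\gamma(h)\sim\gamma(1/p)$ and $qr(h)=o(p)$. Write $x\to y$ if the path from $x$ is at $y$ after time $h$. Time reversal gives
\[
\sum_{x,y}P[x\to0,\ y\to e]=\gamma(h).
\]
By the martingale property, the sizes of the trees of $0$ and $e$ at depths $s$ and $s'$ have mean product $\gamma(s\wedge s')$.

\medskip\noindent
\textbf{Lower bound.} As in \cite[section 2.2]{CRTZ}, the second moment equation and monotonicity in $t$ give
\[
0\le q-(p-q)m_1(t)+E[M_t(0)M_t(e)].
\]
Ignoring evaporation during the last $h$ units of time and using Lemma \ref{na},
\[
E[M_t(0)M_t(e)]\le\gamma(h)m_1(t)^2+qr(h)m_1(t)+q^2hr(h).
\]
So for all $t$,
\[
0\le(1+o(1))\,q-(1+o(1))\,p\,m_1(t)+\gamma(h)m_1(t)^2,
\]
with coefficients that do not depend on $t$. If $\alpha<1/4$ and $p$ is small, this quadratic has two distinct positive roots. Since $m_1$ is continuous and starts at zero, it stays below the smaller root. Hence $q\le q_c(p)$.

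\medskip\noindent
\textbf{Upper bound.} Suppose that $q\le q_c(p)$, so that $P[M_\infty(0)>0]=q/p$. Fix $z\in(0,1)$, and put $f(m)=1-z^m$, $f_x=f(M_\infty(x))$ and $u=E[f_0]\le q/p$. Stationarity of $E[f_0]$ reads
\[
E[f_0f_e]=q(1-z)(1-u)-(z^{-1}-1)(q-pu)=\frac{1-z}{z}\big((p-qz)u-q(1-z)\big).
\]
Maximising over $u$ shows that, for any $\Theta>0$,
\begin{equation}\label{disc}
E[f_0f_e]\ge\Theta u^2-\mathcal E\quad\Longrightarrow\quad q\le\frac{(p-qz)^2}{4z\Theta}+\frac{z\,\mathcal E}{(1-z)^2}.
\end{equation}
By Lemma \ref{na}, which passes to the stationary limit, distinct $f_x$ have non-positive covariances. The variance of their sum over a large box is non-negative, so
\begin{equation}\label{cov}
\sum_{w\ne0}|\Cov(f_0,f_w)|\le\Var f_0\le u .
\end{equation}

Run the stationary process for time $h$. For $a\in\{0,e\}$, let $S_a$ be the set of $x$ such that $x\to a$ and the path from $x$ carries no evaporation mark. The final mass at $a$ is at least the initial mass in $S_a$. Let $F_a$ be the sum of $f_x$ over $S_a$, and let $F'_a$ be the sum of $f_xf_{x'}$ over pairs in $S_a$. The Bonferroni inequalities place $f(\mbox{initial mass in }S_a)$ between $F_a-F'_a$ and $F_a$. Therefore
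\[
E[f_0f_e]\ge E[F_0F_e]-E[F'_0F_e]-E[F_0F'_e].
\]

For $w\ne0$, the sum $\sum_xP[x\to0,\ x+w\to e]$ is the probability that a rate two walk from $e$ avoids $0$ and ends at $w$. Splitting at time $h/2$ bounds it by $C\gamma(h)h^{-d/2}$. With (\ref{cov}) this gives
\[
E[F_0F_e]\ge e^{-2ph}\gamma(h)u^2-Cu\gamma(h)h^{-d/2}.
\]
For the other two terms, Lemma \ref{na} gives the bound $u^3\sum P[x\to0,\ x'\to0,\ y\to e]$, where the sum is over distinct sites. Build the paths from $x$ and $y$ first, and let $x'$ follow an independent walk until it meets one of them. The sum is then at most $E[R;\Omega]$. Here $\Omega$ is the event, of probability $\gamma(h)$, that the first two walks do not meet, and $R$ is the number of new sites visited by the difference of the walks from $x$ and $x'$. Appendix \ref{s4.1} shows that $E[R^2]\le r(h)+2r(h)^2$, so the sum is at most $Cr(h)\gamma(h)^{1/2}$.

We may therefore use (\ref{disc}) with $\Theta=e^{-2ph}\gamma(h)$ and
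\[
\frac{\mathcal E}{q}\le\frac{C\gamma(h)}{p\,h^{d/2}}+\frac{C\alpha^2ph}{\gamma(h)^{1/2}}=O(\ell^{-1/4}).
\]
If $q\le q_c(p)$ along some sequence $p\to0$, it follows that $\alpha\le1/(4z)$. Letting $z\uparrow1$ gives $\alpha\le1/4$. This proves (\ref{a3}) and (\ref{a4}).

\medskip\noindent
\textbf{Large $d$.} Fix $p$ and take $q=q_c(p)$. By (\ref{cov}) and lattice symmetry, $E[f_0f_e]\ge u^2-1/(2d)$. Apply (\ref{disc}) with $\Theta=1$, and let $d\to\infty$ and then $z\uparrow1$. Every limit point $q$ of the critical values satisfies $4q\le(p-q)^2$ and $q\le p$, that is, $q\le p+2-2\sqrt{p+1}$. With (\ref{old}), this proves (\ref{a5}). \qed

\section{Appendix: remaining proofs}
\subsection{Proof of (\ref{gam})}\label{s4.1}
Let $R$ be the number of sites, other than its starting point, visited by a rate two walk up to time $t$. By time reversal, a jump at time $s$ reaches a new site with probability $\gamma(s)$. So $E[R]=r(t)$, and this is also $E|\Gamma_t|$. The strong Markov property at each visit to a new site gives $E[R(R-1)]\le2r(t)^2$.

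Build three coalescing paths from three independent walks, letting each merged group follow one of its walks. If all three paths have merged, then one of the walks has met both of the others. Fix which one, and sum over the two free starting points. The result is at most $E[RR']\le E[R^2]$, where $R'$ is a possibly dependent copy of $R$. There are three choices, which gives the second bound in (\ref{gam}).

\subsection{Proof of Lemma \ref{trap}}\label{s4.2}
Take a graphical construction, with masses $M$, and an independent walk $X$ from the origin. Erase the arrows that leave the trajectory of $X$, and insert an arrow at each of its jumps. The modified construction has the correct law, and $X$ is its tagged path. Off $X$, its monomers form the process $\tilde\M$ that evolves like $\M$ except that the site $X_t$ is kept empty. Thus $\tilde\M_t(y)\subseteq\M_t(y)$, and $\M$ is independent of $X$. Write $\tilde M=|\tilde\M|$.

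\medskip\noindent
(i) Let $v(t,y)=E[\tilde M_t(X_t+y)]$, and let $\Delta$ be the generator of the rate one walk. Then $v(t,0)=v(0,y)=0$, and for $y\ne0$,
\[
\partial_tv=2\Delta v+q-pP[\tilde M_t(X_t+y)>0]\ge2\Delta v+m_1'(t).
\]
Duhamel's formula for the walk killed at $0$ gives
\[
v(t,e)\ge\int_0^t\gamma(s)m_1'(t-s)\,ds\ge\gamma(t)m_1(t).
\]
Mass reaches $X$ when a neighbour jumps onto it or when it jumps onto a neighbour. So $E[A_t]=2\int_0^tv(s,e)\,ds\ge2\gamma(t)\int_0^tm_1$, and (i) follows because $m_1$ is concave.

\medskip\noindent
(ii) The mass at $y$ has mean $m_1(t)$ in both constructions. In the modified one it equals $\tilde M_t(y)$ unless $X_t=y$. Summing over $y$ gives the identity
\begin{equation}\label{recip}
\hat m(t)=E\sum_y\big(M_t(y)-\tilde M_t(y)\big).
\end{equation}
The sum includes every monomer of $\M_t$ whose path has met $X$. Fix any trajectory of duration $s$, and start a walk from every site. The expected total time that these walks spend on the trajectory is $s$. After a first meeting, the expected further time is at most the expected time that a walk from $0$ spends at $0$ up to time $s$, which is at most $C/\gamma(s)$. So the expected number of walks that meet the trajectory is at least $cs\gamma(s)$.

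Apply this to the path of a surviving monomer of age $s$. Since $X$ is independent of $\M$, the Mecke formula and translation invariance give
\[
\hat m(t)\ge cq\int_0^ts\gamma(s)P[\zeta>s]\,ds\ge c\,t^2\gamma(t)m_1'(t).
\]

\noindent
(iii) Modify the arrows only up to time $t$, and follow the path from $(X_t,t)$ for a further time $T$. Its gain has the law of $I^t_T$ in the environment $M_t$, and the law of $I_{t+T}-I_t$ in the environment $\tilde M_t$. The difference lies between $0$ and the sum in (\ref{recip}). \qed

\subsection{Proof of Lemma \ref{mom}}
By convexity, $E[A_s]\le\kappa s$ for all $s\le t$. So Lemma \ref{trap}(i) gives $m_1(s)\le\kappa/\gamma(s)$, and hence $r(s)m_1(s)\le C\kappa s$.

\medskip\noindent
\textbf{A bound on $q$.} Let $\zeta_0\le\zeta$ be the time at which $B$ hits $-1$. Put $U=B_{t_0\wedge\zeta_0}+1$ and $x=\kappa E[t_0\wedge\zeta_0]$. Then $E[U]=1-x$, $E[U^2]\le1+2px/\kappa$, and $P[U>0]\le x/(\kappa t_0)$. Since $t_0=p/\kappa^2$, the Cauchy--Schwarz inequality gives $(1-x)^2\le x+2x^2$, so $x\ge1/4$. As $m_1(t_0)=qE[t_0\wedge\zeta]$, we obtain
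\begin{equation}\label{qb}
q\le4\kappa\,m_1(t_0).
\end{equation}

\medskip\noindent
\textbf{The second moment of the mass.} Write $\|\cdot\|_k$ for the $L^k$ norm. Split $A_{u\wedge\zeta}$ at the times $s=u/2,u/4,\dots$ and apply Lemma \ref{step}. For $k=1,2$ this gives
\begin{equation}\label{dyad}
\|A_{u\wedge\zeta}\|_k\le\sum_{s=u/2,\,u/4,\dots}P[\zeta>s]^{1/k}\,\|A^s_s\|_k .
\end{equation}
Put $Z_s=\sum_{y\in\Gamma^s_s}M_s(y)$. Then $A^s_s$ is at most a copy of $A_s$ plus $Z_s$. So $E[A^s_s]\le\kappa s+r(s)m_1(s)\le C\kappa s$. For $u\le t$, (\ref{dyad}) and the concavity of $m_1$ give
\[
qE[A_{u\wedge\zeta}]\le C\kappa\sum_ss\,m_1'(s)\le C\kappa\,m_1(u).
\]
By (\ref{palm}) and optional stopping for $B$,
\[
m_2'(u)\le2qE[I_{u\wedge\zeta}+1]\le2q+2qE[A_{u\wedge\zeta}].
\]
With (\ref{qb}) this gives $m_2(s)\le C\kappa s\,m_1(s\vee t_0)$ for $s\le t$.

\medskip\noindent
\textbf{The variance of $I_t$.} Put $\sigma(s)=\kappa s^{3/4}(s\vee t_0)^{1/4}$. The set $\Gamma^s_s$ is independent of $M_s$. So by Lemma \ref{na}, (\ref{gam}) and (\ref{rw}),
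\[
E[Z_s^2]\le4r(s)m_2(s)+6r(s)^2m_1(s)^2\le C\sigma(s)^2 .
\]
By (\ref{super}), $A_{2s}$ is the sum of two independent copies of $A_s$ and a non-negative remainder. The coupling of appendix \ref{s4.2} shows that the remainder is stochastically dominated by $Z_s$. Hence
\[
\Big(\frac{\Var A_{2s}}{2s}\Big)^{1/2}\le\Big(\frac{\Var A_s}{s}\Big)^{1/2}+\frac{C\sigma(s)}{s^{1/2}} .
\]
Bounding $A_s$ by the number of deposition marks off $X$ whose paths join it, we see from (\ref{gam}) that $E[A_s^2]=O(s^2)$ as $s\to0$. We may therefore sum over dyadic scales to get $\Var A_s\le C\sigma(s)^2$ for $s\le t$. Since $\Var B_t\le2pt\le2\kappa^2t^2$, the bound on $\Var I_t$ follows.

\medskip\noindent
\textbf{The last estimate.} We now have $\|A^s_s\|_2\le C\sigma(s)$. Also $qP[\zeta>s]\le m_1(t)/s$ for $s\le t$. So (\ref{dyad}) gives $qE[A_{t\wedge\zeta}^2]\le C\kappa^2t\,m_1(t)$. Finally,
\[
0\le I_{t\wedge\zeta}+1\le1+\big(B_{t\wedge\zeta}+\kappa(t\wedge\zeta)\big)+A_{t\wedge\zeta},
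\]
and the middle term is a stopped martingale with second moment at most $2pE[t\wedge\zeta]$. Therefore
\[
qE[(I_t+1)^2;\zeta>t]\le3q+6p\,m_1(t)+C\kappa^2t\,m_1(t).
\]
The first two terms are at most $C\kappa^2t\,m_1(t)$, by (\ref{qb}), $\kappa t_0\ge1$ and $p=\kappa^2t_0$. \qed

\end{document}
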